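# A Short Proof of Yamakawa's Theorem on Reflection Functors for Quiver Varieties with Multiplicities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamakawa proved that quiver varieties with multiplicities admit reflection functors, symplectomorphisms that lift the simple reflections of a symmetrizable Kac–Moody algebra. We give a short self-contained proof. When the parameter at the reflecting vertex is used as a trace form, the moment map equation at that vertex splits a free module into two summands, and the reflection functor exchanges them. Its properties then follow from identities satisfied by any invertible matrix. No coadjoint orbit or intermediate symplectic quotient is needed.

## 1 Introduction

The objects of this article are determined by

- a finite quiver $\mathsf Q$ without loops, with vertex set $I$ and adjacency matrix $(a_{ij})$;
- multiplicities $\mathbf d=(d_i)\in\mathbb Z_{>0}^I$;
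- a dimension vector $\mathbf v=(v_i)$ and principal parts $\lambda_i=\lambda_{i,1}z^{-1}+\dots+\lambda_{i,d_i}z^{-d_i}$, $i\in I$.

From these data Yamakawa [13] constructed a holomorphic symplectic manifold $\mathscr N^{\rm s}(\lambda,\mathbf v)$, the *quiver variety with multiplicities*. It is the stable part of a set-theoretical symplectic quotient $\mathscr N^{\rm set}(\lambda,\mathbf v)$ by a group that is in general not reductive. Let $W$ be the Weyl group of the generalized Cartan matrix $c_{ij}=2\delta_{ij}-a_{ij}d_j$. We reprove the main result of his article, [13, Theorems 1.2 and 4.2].

**Theorem 1.1** (Yamakawa; see Section 4). *There are linear maps $\lambda\mapsto r_i(\lambda)$ and $\mathbf v\mapsto s_i(\mathbf v)$, $i\in I$, generating actions of $W$, such that whenever $\lambda_{i,d_i}\ne0$ there is a natural bijection*
$$\mathscr F_i\colon\ \mathscr N^{\rm set}(\lambda,\mathbf v)\to\mathscr N^{\rm set}(r_i(\lambda),s_i(\mathbf v)).$$
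*It satisfies $\mathscr F_i^2=\mathrm{Id}$ and restricts to a symplectomorphism of the stable parts. If all multiplicities are one, it is the classical reflection functor.*

The proof in [13] first takes the symplectic quotient at the vertex $i$. It identifies this quotient, up to a vector space factor, with a coadjoint orbit of a general linear group over $R=\mathbb C[z]/(z^{d_i})$, and then translates the orbit by a scalar. The identification is the hard step, and it rests on several results of [12].

Hausel, Wong and Wyss [3] later described such orbits by $R$-linear maps. Terada and Yamakawa [11] gave another proof of that description. They also constructed reflection isomorphisms for the related affine quiver schemes, whose linear data agree with those of [13] when adjacent multiplicities are coprime. This description of the orbits can replace the appeal to [12], but it still requires a proof that a level set is a principal bundle over an orbit and induces its symplectic form. Reflection functors for a different non-simply-laced family, with a stability parameter, are constructed in [9].

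Our proof omits this step. The hypothesis $\lambda_{i,d_i}\neq0$ says that $\tau(f)=-\operatorname{res}(\lambda_if)$ is a nondegenerate trace form on $R$. We use $\tau$ to turn the arrows at $i$ into $R$-linear maps $X\colon E\to F$ and $Y\colon F\to E$. The moment map equation at $i$ becomes $XY=\mathrm{Id}$, so a point and its reflection are the two halves of one isomorphism $g\colon F\oplus F'\to E$. Then

- the other moment map equations and stability are transported by $gg^{-1}=\mathrm{Id}$;
- the symplectic forms agree because $\operatorname{Tr}(g^{-1}dg\wedge g^{-1}dg)=0$.

Several ingredients are borrowed. Exchanging a summand with its complement is the construction of Crawley-Boevey and Holland [1, Theorem 5.1] in the multiplicity-free case. The description of a reflection by a relation between two points is due to Lusztig [5] and Maffei [6]; for the symplectic property in that case see [8, 10]. The passage to $R$-linear maps and the trace identity of Lemma 3.2 appear in [11, Section 2.1], for the fixed form $\operatorname{res}(z^{-d_i}f)$; see also [2, 3]. Lemmas 4.1 and 4.5 are essentially the computations of [13], and the submodule used in Lemma 4.6 also occurs there. Our contribution is to normalize by $\tau$ and to derive the whole theorem, including stability and the symplectic property, directly from $g$.

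Apart from linear algebra over $R$, we quote only the Coxeter presentation of $W$ and the Marsden–Weinstein theorem, which defines the manifold $\mathscr N^{\rm s}$.

## 2 Preliminaries

### 2.1 Quiver

Let $H$ be the set of arrows of the double of $\mathsf Q$. We write $\mathsf s(h)$, $\mathsf t(h)$ and $\bar h$ for the source, target and reverse of $h\in H$. Thus $\mathsf s(h)\ne\mathsf t(h)$, and $a_{ij}=a_{ji}$ is the number of $h\in H$ from $i$ to $j$. Put $\epsilon(h)=1$ on the arrows of $\mathsf Q$ and $\epsilon(h)=-1$ on their reverses.

### 2.2 Truncated polynomials

Put $R_d=\mathbb C[z]/(z^d)$ and $R^d=z^{-d}\mathbb C[z]/\mathbb C[z]$. Then $R^d$ is an $R_d$-module, and $\operatorname{res}\colon R^d\to\mathbb C$ takes the coefficient of $z^{-1}$. Since $R_d$ is local, a direct summand of a free $R_d$-module of finite rank is free.

An endomorphism $\xi$ of such a free module has a trace $\operatorname{Tr}\xi\in R_d$. As a $\mathbb C$-linear map it also has a trace $\operatorname{tr}\xi\in\mathbb C$. Multiplication by $f$ on $R_d$ has complex trace $d\cdot f(0)$, so
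$$\operatorname{tr}\xi=d\cdot\operatorname{res}\big(z^{-1}\operatorname{Tr}\xi\big).\tag{2.1}$$

## 3 Quiver variety with multiplicities

### 3.1 Definition

We recall the construction of [13, Section 3.1]. Given $\mathbf v\in\mathbb Z_{\ge0}^I$, take a free $R_{d_j}$-module $F_j$ of rank $v_j$ for each $j\in I$, and put
$$\mathbf M(\mathbf v)=\bigoplus_{h\in H}\operatorname{Hom}_{\mathbb C}(F_{\mathsf s(h)},F_{\mathsf t(h)}),\qquad \omega=\frac12\sum_{h\in H}\epsilon(h)\operatorname{tr}(dB_h\wedge dB_{\bar h}).$$
The group $G(\mathbf v)=\prod_j\operatorname{Aut}_{R_{d_j}}(F_j)$ acts by $B_h\mapsto k_{\mathsf t(h)}B_hk_{\mathsf s(h)}^{-1}$, and this action is Hamiltonian. For $\lambda\in R^{\mathbf d}:=\bigoplus_jR^{d_j}$, let $L(\lambda,\mathbf v)$ be the fibre of the moment map over $-\lambda\,\mathrm{Id}$. Explicitly, it consists of the points $B$ satisfying, for every $j\in I$,
$$\sum_{\mathsf t(h)=j}\epsilon(h)\operatorname{tr}(\xi B_hB_{\bar h})=-\operatorname{res}(\lambda_j\operatorname{Tr}\xi)\qquad\text{for all }\xi\in\operatorname{End}_{R_{d_j}}(F_j).\tag{M$_j$}$$

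**Definition 3.1.** A *subrepresentation* of $B$ is a family of $R_{d_j}$-submodules $S_j\subset F_j$ with $B_h(S_{\mathsf s(h)})\subset S_{\mathsf t(h)}$ for all $h\in H$. The point $B$ is *stable* if it has exactly two subrepresentations. Writing $L^{\rm s}$ for the set of stable points of $L$, we put
$$\mathscr N^{\rm set}(\lambda,\mathbf v)=L(\lambda,\mathbf v)/G(\mathbf v),\qquad \mathscr N^{\rm s}(\lambda,\mathbf v)=L^{\rm s}(\lambda,\mathbf v)/G(\mathbf v).$$
If some $v_j$ is negative, all these sets are empty by convention.

For completeness we recall why $\mathscr N^{\rm s}$ is a symplectic manifold. Stability is an open condition, because Grassmannians are compact. By Schur's lemma, a nonzero homomorphism between stable points is invertible, and an endomorphism of a stable point is a scalar. Hence $G(\mathbf v)/\mathbb C^\times$ acts freely on the stable points.

This action is also proper. Suppose $B_n\to B$ and $k_n\cdot B_n\to\tilde B$, with $B$ and $\tilde B$ stable, and rescale the $k_n$ to have norm one. A subsequence then converges to a nonzero homomorphism from $B$ to $\tilde B$, which must lie in $G(\mathbf v)$.

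The Marsden–Weinstein theorem [7] for free proper actions, in its holomorphic form, now gives the following. The set $L^{\rm s}$ is a submanifold of $\mathbf M(\mathbf v)$. The projection $\pi\colon L^{\rm s}\to\mathscr N^{\rm s}$ is a submersion of complex manifolds. There is a unique symplectic form $\omega_{\mathscr N}$ on $\mathscr N^{\rm s}$ with $\pi^*\omega_{\mathscr N}=\omega|_{L^{\rm s}}$.

### 3.2 Properties

Fix $i\in I$ with $\lambda_{i,d_i}\ne0$. Write $R=R_{d_i}$ and $F=F_i$, and define
$$\tau\colon R\to\mathbb C,\qquad\tau(f)=-\operatorname{res}(\lambda_if).$$
Every nonzero ideal of $R$ contains $z^{d_i-1}$, and $\tau(z^{d_i-1})=-\lambda_{i,d_i}\neq 0$. So *$\tau$ vanishes on no nonzero ideal*. Equivalently, the pairing $\tau(ff')$ on $R$ is nondegenerate.

Consider the complex vector space $U$ and the free $R$-module $E$ given by
$$U=\bigoplus_{\mathsf t(h)=i}F_{\mathsf s(h)},\qquad E=U\otimes_{\mathbb C}R.$$
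We identify $U$ with $U\otimes1\subset E$ and put $\tau_U=\mathrm{Id}\otimes\tau\colon E\to U$. A point $B\in\mathbf M(\mathbf v)$ consists of
$$x=(\epsilon(h)B_h)_{\mathsf t(h)=i}\colon U\to F,\qquad y=(B_{\bar h})_{\mathsf t(h)=i}\colon F\to U,$$
and the family $B_{\ne i}$ of components on the arrows not meeting $i$. In these terms the left side of (M$_i$) is $\operatorname{tr}(\xi xy)$, and
$$\omega=\operatorname{tr}(dx\wedge dy)+\omega_{\ne i},\tag{3.1}$$
where $\omega_{\ne i}$ involves only $B_{\ne i}$.

**Lemma 3.2.** *There are unique $R$-linear maps $X\colon E\to F$ and $Y\colon F\to E$ with*
$$x=X|_U,\qquad y=\tau_U\circ Y.$$
*They depend linearly on $x$ and $y$ respectively, and have the following properties.*

(i) $\operatorname{tr}(xy)=\tau(\operatorname{Tr}XY)$.

(ii) *Equation* (M$_i$) *is equivalent to $XY=\mathrm{Id}_F$.*

(iii) *For a subspace $T\subset U$ and a submodule $S\subset F$,*
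$$x(T)\subset S\iff X(T\otimes R)\subset S,\qquad y(S)\subset T\iff Y(S)\subset T\otimes R.$$

*Proof.* The map $X$ is obtained by extension of scalars. To see that $Y\mapsto\tau_U\circ Y$ is bijective, choose bases to reduce to $F=R$ and $U=\mathbb C$. There the claim is the nondegeneracy of $\tau$.

(i) In a basis of $U$, the matrix of $yx=\tau_U\circ YX|_U$ is obtained by applying $\tau$ to each entry of the matrix of $YX$. Now take traces.

(ii) By (i) applied to $(\xi x,y)$, equation (M$_i$) says that $\tau\big(\operatorname{Tr}\xi(XY-\mathrm{Id})\big)=0$ for all $\xi$. Let $\xi$ run over the $R$-multiples of the matrix units. The condition becomes that $\tau$ vanishes on the ideal generated by each entry of $XY-\mathrm{Id}$, that is, $XY=\mathrm{Id}$.

(iii) The first equivalence holds because $T$ generates $T\otimes R$. For a linear form $\phi$ on $U$, the set $(\phi\otimes\mathrm{Id})(Y(S))$ is an ideal of $R$, and its image under $\tau$ is $\phi(y(S))$. So one of these two sets is zero exactly when the other is. Letting $\phi$ run over the forms vanishing on $T$ gives the second equivalence. ∎

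## 4 Reflection functor

### 4.1 Main theorem

The group $W$ acts on its root lattice $\mathbb Z^I=\bigoplus_j\mathbb Z\alpha_j$ by
$$s_i(\mathbf v)=\mathbf v-\Big(\sum_jc_{ij}v_j\Big)\alpha_i.$$
By [4, Proposition 3.13], its defining relations are $s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$ for $i\ne j$. Here $m_{ij}=2,3,4,6$ for $c_{ij}c_{ji}=0,1,2,3$, and there is no relation if $c_{ij}c_{ji}\ge4$. As in [13], define $r_i\colon R^{\mathbf d}\to R^{\mathbf d}$ by
$$r_i(\lambda)_i=-\lambda_i,\qquad r_i(\lambda)_j=\lambda_j+a_{ij}d_j\lambda_{i,1}z^{-1}\quad(j\ne i).$$

**Lemma 4.1.** *The assignment $s_i\mapsto r_i$ defines an action of $W$ on $R^{\mathbf d}$.*

*Proof.* Write $R^{\mathbf d}=z^{-1}\mathbb C^I\oplus\bigoplus_kP_k$, where $P_k\subset R^{d_k}$ is the kernel of $\operatorname{res}$. On the first summand $r_i$ is the transpose of $s_i$, so there we have the contragredient action.

On $P_k$ the map $r_i$ is the scalar $(-1)^{\delta_{ik}}$. If $P_k\ne0$, then $d_k>1$, so $c_{jk}c_{kj}=a_{jk}^2d_jd_k\ne1$ for all $j\ne k$. Hence $s_k$ occurs an even number of times in every defining relation, and these signs define a character of $W$. ∎

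**Theorem 4.2.** *Let $\lambda\in R^{\mathbf d}$, $\mathbf v\in\mathbb Z^I$ and $i\in I$, with $\lambda_{i,d_i}\ne0$. Put $\lambda'=r_i(\lambda)$ and $\mathbf v'=s_i(\mathbf v)$. There is a canonical bijection*
$$\mathscr F_i\colon\ \mathscr N^{\rm set}(\lambda,\mathbf v)\to\mathscr N^{\rm set}(\lambda',\mathbf v')$$
*with $\mathscr F_i^2=\mathrm{Id}$, which maps $\mathscr N^{\rm s}(\lambda,\mathbf v)$ symplectomorphically onto $\mathscr N^{\rm s}(\lambda',\mathbf v')$.*

### 4.2 Proof of the main theorem

The hypothesis is symmetric in $(\lambda,\mathbf v)$ and $(\lambda',\mathbf v')$, and there is nothing to prove if both level sets are empty. So assume that $L(\lambda,\mathbf v)\ne\varnothing$. Each of its points satisfies $XY=\mathrm{Id}$, and hence
$$E=\operatorname{Im}Y\oplus\operatorname{Ker}X.\tag{4.1}$$
Thus $\operatorname{Ker}X$ is free, of rank
$$\dim U-v_i=\sum_ja_{ij}d_jv_j-v_i=v_i'.$$
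In particular $v'_i\ge0$.

Form $\mathbf M(\mathbf v')$ from a free $R$-module $F'$ of rank $v_i'$ and the same modules $F_j$, $j\ne i$. Then $U$ and $E$ are unchanged. We apply Lemma 3.2 to $B'\in\mathbf M(\mathbf v')$ with its own parameter $\lambda_i'=-\lambda_i$, that is, with $-\tau$ in place of $\tau$:
$$x'=X'|_U,\qquad y'=-\tau_U\circ Y'.\tag{4.2}$$

**Definition 4.3.** Points $B\in\mathbf M(\mathbf v)$ and $B'\in\mathbf M(\mathbf v')$ are *complementary* if $B_{\ne i}=B'_{\ne i}$ and
$$g=\begin{pmatrix}Y&Y'\end{pmatrix}\colon F\oplus F'\to E\quad\text{is invertible, with}\quad g^{-1}=\begin{pmatrix}X\\X'\end{pmatrix}.$$

This relation is symmetric in $B$ and $B'$. It implies
$$XY=\mathrm{Id}_F,\qquad X'Y'=\mathrm{Id}_{F'},\qquad YX+Y'X'=\mathrm{Id}_E.\tag{4.3}$$
It is preserved when we act by $k\in G(\mathbf v)$ and $k'\in G(\mathbf v')$ with $k_j=k'_j$ for all $j\neq i$. Indeed, let $k_E$ be the automorphism of $E$ induced by these $k_j$. Then $(X,Y)$ becomes $(k_iXk_E^{-1},\,k_EYk_i^{-1})$, and $(X',Y')$ transforms in the same way with $k_i'$ in place of $k_i$.

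**Lemma 4.4.** *The points complementary to a given $B\in L(\lambda,\mathbf v)$ form exactly one $\operatorname{Aut}_R(F')$-orbit. If $B$ varies holomorphically, a complementary point can locally be chosen to vary holomorphically.*

*Proof.* If $B'$ is complementary to $B$, then $Y'$ is an isomorphism of $F'$ onto $\operatorname{Ker}X$. Conversely, for any such isomorphism $Y'$, the map $g$ is invertible by (4.1). Since $Xg=(\mathrm{Id}\ \ 0)$, the first component of $g^{-1}$ is $X$, and the second determines $X'$. Such isomorphisms exist and form one $\operatorname{Aut}_R(F')$-orbit, which proves the first claim.

Let $Y_0'$ be a choice at $B_0$. For nearby $B\in L(\lambda,\mathbf v)$ take $Y'=(\mathrm{Id}-YX)Y'_0$. Then $XY'=0$. At $B_0$ we have $Y'=Y_0'$, so $g$ is invertible near $B_0$. Both $g$ and $g^{-1}$ are holomorphic in $B$. ∎

**Lemma 4.5.** *If $B$ and $B'$ are complementary, then $B\in L(\lambda,\mathbf v)$ if and only if $B'\in L(\lambda',\mathbf v')$.*

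*Proof.* Both points satisfy their equation at $i$, by (4.3) and Lemma 3.2(ii). Restrict the last identity of (4.3) to $U$ and apply $\tau_U$. By (4.2) and $\tau(1)=-\lambda_{i,1}$, this gives
$$y'x'=yx+\lambda_{i,1}\mathrm{Id}_U.\tag{4.4}$$
Let $j\ne i$. For each of the $a_{ij}$ arrows $h\colon i\to j$, the diagonal block of (4.4) indexed by $\bar h$ gives
$$\epsilon(h)B'_hB'_{\bar h}=\epsilon(h)B_hB_{\bar h}-\lambda_{i,1}\mathrm{Id}_{F_j}.$$
The other terms of (M$_j$) involve only $B_{\ne i}$. So replacing $B$ by $B'$ adds $-a_{ij}\lambda_{i,1}\operatorname{tr}\xi$ to the left side of (M$_j$). Replacing $\lambda$ by $\lambda'$ adds $-a_{ij}\lambda_{i,1}d_j\operatorname{res}(z^{-1}\operatorname{Tr}\xi)$ to the right side. These two quantities are equal by (2.1). ∎

**Lemma 4.6.** *If $B$ and $B'$ are complementary, their subrepresentations are in bijection. In particular, $B$ is stable if and only if $B'$ is.*

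*Proof.* Take a $B_{\ne i}$-invariant family of submodules $(S_j)_{j\ne i}$, and put
$$\widehat S=\Big(\bigoplus_{\mathsf t(h)=i}S_{\mathsf s(h)}\Big)\otimes R\subset E.$$
By Lemma 3.2(iii), a submodule $S_i\subset F$ completes this family to a subrepresentation of $B$ exactly when $X(\widehat S)\subset S_i$ and $Y(S_i)\subset\widehat S$. These conditions force $S_i=X(\widehat S)$, because $S_i=XY(S_i)\subset X(\widehat S)$.

So there is at most one completion, and it exists exactly when $YX$ preserves $\widehat S$. The same holds for $B'$ with $Y'X'$ in place of $YX$. Since $Y'X'=\mathrm{Id}-YX$, the two conditions coincide. ∎

**Lemma 4.7.** *For a holomorphic family of complementary pairs $(B,B')$, the symplectic forms $\omega$ of $\mathbf M(\mathbf v)$ and $\omega'$ of $\mathbf M(\mathbf v')$ have the same pullback to the parameter manifold.*

*Proof.* Put $\theta=g^{-1}dg$. By (3.1), Lemma 3.2(i) and the sign in (4.2),
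$$\omega-\omega'=\tau\operatorname{Tr}\big(dX\wedge dY\big)+\tau\operatorname{Tr}\big(dX'\wedge dY'\big)=\tau\operatorname{Tr}\big(d(g^{-1})\wedge dg\big)=-\tau\operatorname{Tr}(\theta\wedge\theta).$$
Since $R$ is commutative, $\operatorname{Tr}(\theta\wedge\theta)=\sum_{p,q}\theta_{pq}\wedge\theta_{qp}=0$. ∎

*Proof of Theorem 4.2.* Set $\mathscr F_i[B]=[B']$, where $B'$ is any point complementary to $B$. By Lemmas 4.4 and 4.5 and the invariance of the relation, this is a well-defined map $\mathscr N^{\rm set}(\lambda,\mathbf v)\to\mathscr N^{\rm set}(\lambda',\mathbf v')$, independent of all choices. The relation is symmetric, so the same construction for $(\lambda',\mathbf v')$ gives the inverse map. Thus $\mathscr F_i^2=\mathrm{Id}$. By Lemma 4.6, $\mathscr F_i$ restricts to a bijection of the stable parts.

Near any point of $\mathscr N^{\rm s}(\lambda,\mathbf v)$ choose a holomorphic section $\sigma$ of $\pi$. After shrinking its domain, Lemma 4.4 gives a holomorphic map $\sigma'$ complementary to $\sigma$, with values in $L^{\rm s}(\lambda',\mathbf v')$. On this domain $\mathscr F_i=\pi'\circ\sigma'$, so $\mathscr F_i$ is holomorphic, and by symmetry so is its inverse. Finally, Lemma 4.7 gives
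$$\mathscr F_i^*\omega'_{\mathscr N}=\sigma'^*\omega'=\sigma^*\omega=\omega_{\mathscr N}.\qquad∎$$

### 4.3 Comparison with the earlier constructions

Suppose that all multiplicities are one. With our sign for the level, the classical reflection functor [1, 5, 6, 8] sends $[B]$ to the class of any $B'$ such that $B'_{\ne i}=B_{\ne i}$, equation (4.4) holds, and
$$0\longrightarrow F'\xrightarrow{\ y'\ }U\xrightarrow{\ x\ }F\longrightarrow0$$
is exact. Here $E=U$, $x=X$ and $y'=\lambda_{i,1}Y'$, so a complementary point satisfies all three conditions. Together with Lemma 4.1 and Theorem 4.2, this completes the proof of Theorem 1.1.

**Remark 4.8.** For arbitrary multiplicities, $\mathscr F_i$ is the same map as Yamakawa's. Let $N$ and $N'$ denote multiplication by $z$ on $F$ and $F'$. Multiplying the last identity of (4.3) by $z^{k-1}$ before applying $\tau_U$ gives
$$y'N'^{\,k-1}x'=yN^{k-1}x+\lambda_{i,k}\mathrm{Id}_U,\qquad k=1,\dots,d_i.$$
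These equations, with $B'_{\ne i}=B_{\ne i}$, are the conditions that characterize the reflection functor in [13, Section 4.2].
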